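\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2019}

\title{Stabilizing Probabilistic Petri Nets by Compiling Mutual Reachability in Presburger}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Stabilizing Probabilistic Petri Nets}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Petri nets, Markov decision processes, mutual reachability, stability, Presburger arithmetic}
\nolinenumbers
\hideLIPIcs

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\mutual}{\leftrightsquigarrow}
\newcommand{\tow}{\operatorname{tower}}
\newcommand{\Rec}{\mathbf{R}}

\begin{document}
\maketitle

\begin{abstract}
A Petri net in which a controller chooses the actions and chance chooses their outcomes is a Markov decision process over the non-negative orthant. The basic question about such a system is stabilizability: can the controller keep it running, from a given configuration, with counters that are bounded in probability? Stability under a given policy is known to be undecidable. We prove that stabilizability is decidable and \textsc{Tower}-complete. The proof goes through the relation of mutual reachability in finite expected time. We show that this relation can be compiled into a quantifier-free Presburger formula, and that deciding it for two given configurations is 2\textsc{ExpTime}-complete, whereas one-way reachability is undecidable. For ordinary Petri nets, Leroux obtained formulas of elementary size. With random outcomes this is impossible: for nets with $d$ counters, a tower of exponentials of height $\Theta(d)$ is both sufficient and necessary.
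\end{abstract}

\section{Introduction}
Petri nets describe systems that consume and produce resources concurrently. In many of them, such as queueing networks or matching markets, a controller selects an action and chance determines its result. We model this by giving each action a guard and a probability distribution over displacements. Such a system is \emph{stabilizable} from a configuration if the controller can keep it running forever while the counters stay bounded in probability.

\medskip

When the policy is fixed in advance, stability is undecidable~\cite{Gam02,GK09}. For the existence of a stabilizing policy, linear criteria are known for several classes of processing networks~\cite{TE92,DL05} and for stochastic matching on graphs~\cite{MM16} and, recently, on hypergraphs~\cite{Mat26,NB26}. These criteria do not extend to arbitrary nets. An action that is needed on average may be impossible to enable, and a group of counters with a conserved sum may hold too few tokens to absorb random fluctuations. In verification, Markov decision processes with counters have been studied for objectives on control states~\cite{ACMSS16}, for energy objectives~\cite{CD11,DM24}, and for termination time~\cite{BCKNV19,Ajd26}. To our knowledge, it was not known whether stabilizability is decidable.

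\medskip

Without randomness, the recurrent behavior of a net is described by mutual reachability. Reachability is Ackermann-complete~\cite{LS19,CO21,Ler21}, but mutual reachability is only \textsc{ExpSpace}-complete~\cite{Ler13}. Presburger formulas of tower size for this relation were obtained in~\cite{GMPSZ22}, and Leroux then gave formulas of elementary size~\cite{Ler22}. The probabilistic counterpart relates two configurations when the controller can go from each one to the other in finite expected time. This relation is a congruence on $\setN^d$, so it is Presburger definable by a theorem of Eilenberg and Sch\"utzenberger~\cite{ES69}. That argument provides neither a formula nor an algorithm.

\medskip

\textbf{Contribution}.
We prove the following results for probabilistic Petri nets with $d$ counters.
\begin{itemize}
\item Stabilizability is decidable and \textsc{Tower}-complete (\cref{thm:stab}). A stabilizable net can always be stabilized with bounded exponential moments (\cref{thm:equiv}).
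\item Mutual reachability in finite expected time can be compiled into a quantifier-free Presburger formula whose size is a tower of height $O(d)$ (\cref{thm:compile}). Height $\Omega(d)$ is necessary, even with quantifiers (\cref{thm:tower}). So the tower removed in~\cite{Ler22} becomes unavoidable once outcomes are random.
\item Deciding this relation for two given configurations is nevertheless 2\textsc{ExpTime}-complete, and takes pseudo-polynomial time for fixed $d$ (\cref{thm:decide}).
\end{itemize}
We build on the unfoldings of~\cite{Ler22} and on the bounds for energy games of~\cite{JLS15}. Our induction over sets of small counters is in the tradition of~\cite{Rac78,BJK10}, and Gr\"obner bases serve a similar saturation purpose in~\cite{GMPSZ22}. Linear martingales appear as obstructions to stabilizability in~\cite{NRS12}. Alternating between a strategy that is good on average and one that is surely safe is an idea found in~\cite{BFRR14,DM24}.

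\medskip

\textbf{Outline}.
\cref{part:tools} collects facts about congruences and energy games. \cref{part:overview} defines the model and derives all the theorems from two technical lemmas. The first one, proved in \cref{part:deep}, builds return strategies far from the boundary of the orthant. The second one, proved in \cref{part:gadget}, provides the nets behind the tower lower bounds. \cref{part:conclusion} ends with an open problem.

\part{Congruences and Games}\label{part:tools}
A \emph{configuration} is a vector of $\setN^d$. We write $\norm{\vec{x}}$ for the maximum norm, $\norm{\vec{x}}_1$ for the one-norm, and $\vec{x}|_I$ for the restriction of $\vec{x}$ to $I\subseteq\{1,\ldots,d\}$. We put $\tow_0(n)=n$ and $\tow_{h+1}(n)=2^{\tow_h(n)}$. The class \textsc{Tower} contains the problems decidable in time $\tow_{e(n)}(1)$ for an elementary function $e$, and hardness for it refers to elementary reductions~\cite{Sch16}. Inputs of decision problems are written in binary.

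\medskip

To state bounds, let $N\geq\max\{d,2\}$ be the \emph{size} of the objects under consideration, with integers written in unary and probabilities in binary. A quantity is \emph{moderate} if it is at most $N^{2^{p(d)}}$, and \emph{elementary} if it is at most $\tow_h(N)$, where the polynomial $p$ and the height $h$ do not depend on the objects. Iterating a moderate bound a number of times polynomial in $d$ gives a moderate bound.

\section{Congruences}
A \emph{congruence} is an equivalence $\approx$ on $\setN^d$ such that $\vec{x}\approx\vec{y}$ implies $\vec{x}+\vec{z}\approx\vec{y}+\vec{z}$ for all $\vec{z}\in\setN^d$. Let $P$ be a finite set of pairs of configurations. A \emph{$P$-step} leads from $\vec{u}+\vec{z}$ to $\vec{v}+\vec{z}$, where $(\vec{u},\vec{v})$ or $(\vec{v},\vec{u})$ is in $P$ and $\vec{z}\in\setN^d$. The congruence generated by $P$ is reachability by $P$-steps, so it is the mutual reachability relation of a Petri net.

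\begin{lemma}[\cite{Ler22,MM82}]\label{lem:cong}
Let $\approx$ be generated by $P$.
\begin{itemize}
\item[(a)] The relation $\vec{x}\approx\vec{y}$ is defined by a disjunction, computable in elementary time, of formulas
$\vec{x}\geq\vec{a}\wedge\vec{y}\geq\vec{b}\wedge\bigwedge_{i=1}^d\vec{l}_i\cdot(\vec{y}-\vec{x}-\vec{v})\in n_i\setZ$
with moderate constants.
\item[(b)] Given $P,\vec{x},\vec{y}$, one can decide $\vec{x}\approx\vec{y}$ in moderate time.
\end{itemize}
\end{lemma}
Item (a) is the main theorem of~\cite{Ler22}. Item (b) is a graph search, since congruent configurations are joined by $P$-steps through configurations of moderate norm~\cite{MM82}.

\begin{lemma}\label{lem:class}
Let $\vec{K}$ be the class of $\vec{c}$ for the congruence generated by $P$, and let $I$ be the set of coordinates that are bounded on $\vec{K}$. There is $\vec{u}\in\setN^d$, positive exactly outside $I$, with $\vec{K}+\vec{u}\subseteq\vec{K}$. The set $\vec{K}|_I$ is a finite antichain of moderate norm. Both $I$ and $\vec{K}|_I$ are computable from $(P,\vec{c})$ in moderate time.
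\end{lemma}
\begin{proof}
If $\vec{y}\leq\vec{y}'$ are in $\vec{K}$, then $\vec{K}+(\vec{y}'-\vec{y})\subseteq\vec{K}$, and so $\vec{y}'-\vec{y}$ vanishes on $I$. For $j\notin I$, Dickson's lemma gives such a pair with $\vec{y}(j)<\vec{y}'(j)$. Let $\vec{u}$ be the sum of these differences. If $\vec{y},\vec{y}'\in\vec{K}$ satisfy $\vec{y}|_I\leq\vec{y}'|_I$, then $\vec{y}\leq\vec{y}'+n\vec{u}$ for large $n$, whence $\vec{y}|_I=\vec{y}'|_I$.

By \cref{lem:cong}(a) and the bounds on minimal solutions of linear systems~\cite{Pot91}, $\vec{K}$ is a finite union of linear sets whose bases and periods have norm at most some moderate $D$. So $j\notin I$ if and only if some $\vec{y}\in\vec{K}$ of norm at most $D(D+2)$ has $\vec{y}(j)>D$. Moreover, $\vec{K}|_I$ is the projection of the elements of norm at most $D$. We conclude with \cref{lem:cong}(b).
\end{proof}

\begin{lemma}\label{lem:shortcut}
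Let $\approx$ be generated by $P$, and let $I\subseteq\{1,\ldots,d\}$. One can compute in moderate time a symmetric set $P'$ of pairs of distinct congruent configurations, of moderate size, with the following property. For every $\rho$ there is a constant $c$ such that any congruent $\vec{x},\vec{y}$ in $\vec{X}=\{\vec{x}\mid\norm{\vec{x}|_I}_1\leq\rho\}$ are joined inside $\vec{X}$ by at most $c\norm{\vec{x}-\vec{y}}$ $P'$-steps.
\end{lemma}
\begin{proof}
We have $\vec{x}\approx\vec{y}$ if and only if $Z^{\vec{x}}-Z^{\vec{y}}$ lies in the ideal of $\setQ[Z_1,\ldots,Z_d]$ generated by the $Z^{\vec{u}}-Z^{\vec{v}}$ with $(\vec{u},\vec{v})\in P$~\cite{MM82}. Order monomials by $\norm{\vec{x}|_I}_1$ and break ties lexicographically. Dub\'e's bound~\cite{Dub90}, applied to the homogenized generators, shows that the ideal has a Gr\"obner basis made of differences of two monomials of degree at most some moderate $D$. Let $P'$ contain all pairs of distinct congruent configurations of norm at most $D$. Congruent configurations reduce to the same normal form by $P'$-steps that never increase $\norm{\vec{x}|_I}_1$. So $\vec{x}$ and $\vec{y}$ are joined inside $\vec{X}$.

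The $P'$-steps inside $\vec{X}$ are the steps of a Petri net with one more counter, which holds $\rho-\norm{\vec{x}|_I}_1$. In a fixed Petri net, mutually reachable configurations are joined by a run of length linear in their distance~\cite{Ler19}. This gives $c$.
\end{proof}

\section{Weighted Graphs and Energy Games}
A \emph{weighted graph} is a finite directed multigraph with edges labeled in $\setZ^d$. The \emph{displacement} $\Delta(\pi)$ of a path is the sum of its labels. Paths and cycles may repeat vertices and edges. The graph is \emph{structurally reversible} if each edge lies on a cycle of displacement $\vec{0}$.

\begin{lemma}[{\cite[Part~III]{Ler22}}]\label{lem:paths}
For strongly connected, structurally reversible weighted graphs, there is a moderate bound $L$ such that:
\begin{itemize}
\item[(a)] Some cycle of displacement $\vec{0}$ and length at most $L$ visits every vertex.
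\item[(b)] If some path from $q$ to $p$ has displacement $-\vec{v}$, then some path from $p$ to $q$ has displacement $\vec{v}$ and length at most $L(1+\norm{\vec{v}})$.
\end{itemize}
\end{lemma}
In such a graph the displacements of the cycles on a vertex form a subgroup of $\setZ^d$, which does not depend on the vertex.

\medskip

A \emph{B\"uchi energy game} is a weighted graph without dead ends, with an initial vertex and a set of accepting vertices, in which each vertex is owned by Player~1 or by Player~2. Player~1 \emph{wins} if she has a strategy and a credit $\vec{c}\in\setN^d$ such that every resulting play visits accepting vertices infinitely often, and all its prefixes $\pi$ satisfy $\vec{c}+\Delta(\pi)\geq\vec{0}$. The next lemma is essentially in~\cite{Jan15,CJLS17}. We derive it here because we need the bound on memory.

\begin{lemma}\label{lem:game}
Whether Player~1 wins is decidable in moderate time. If she wins, she has a winning strategy with a moderate number of memory states.
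\end{lemma}
\begin{proof}
Without the B\"uchi condition, this follows from~\cite[Section~3]{JLS15}: once Player~1 is allowed to decrement coordinates freely, she wins if and only if she can keep $\Delta(\pi)$ in a box of moderate size. That is a safety game on a moderate arena.

In general, subdivide all loops, and replace the B\"uchi condition by a new coordinate that gains $\ell$ on edges entering an accepting vertex and loses $1$ on the others. A strategy that wins the new game wins the original one. Suppose that Player~1 wins the original game and loses the new one. Then Player~2 has a memoryless strategy in the new game that defeats every credit~\cite{CDHR10}. Fix it. By Dickson's lemma, the remaining graph has a reachable cycle $\theta$ through an accepting vertex with $\Delta(\theta)\geq\vec{0}$ on the original coordinates. Take the edges of $\theta$ and, for each $i$ with $\Delta(\theta)(i)>0$, add a loop that decrements coordinate $i$. This graph is structurally reversible. Applying \cref{lem:paths}(a) and erasing the loops, we can assume that $\theta$ has length at most $L$. For $\ell=L$, the cycle $\theta$ is non-negative in the new game, a contradiction.
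\end{proof}

\part{Overview of the Results}\label{part:overview}
An \emph{action} is a pair $a=(\vec{g}_a,\mu_a)$, where the \emph{guard} $\vec{g}_a$ is a configuration and $\mu_a$ is a rational probability distribution with finite support $D_a\subseteq\setZ^d$. We require $\vec{g}_a+\delta\geq\vec{0}$ for all $\delta\in D_a$. A \emph{probabilistic Petri net}, or \emph{net}, is a finite set $A$ of actions. A \emph{move} is a pair $(\vec{x},a)$ with $\vec{x}\geq\vec{g}_a$. Its \emph{source} is $\vec{x}$, and it leads to the \emph{outcome} $\vec{x}+\delta$ with probability $\mu_a(\delta)$. Petri net actions are the \emph{deterministic} actions, those with $|D_a|=1$. Control states are encoded as usual, by counters that share a single token.

\medskip

A \emph{strategy} selects a move at the current configuration, and may use the history and private randomness. The run $\vec{X}_0,\vec{X}_1,\ldots$ stops only at a \emph{deadlock}, where no move is available. We write $\vec{x}\reach\vec{y}$ if some strategy started in $\vec{x}$ reaches $\vec{y}$ almost surely and in finite expected time, possibly zero. \emph{Mutual reachability} $\vec{x}\mutual\vec{y}$ means $\vec{x}\reach\vec{y}$ and $\vec{y}\reach\vec{x}$. A configuration is \emph{(positive) recurrent} if some strategy started there comes back to it, after at least one step, in finite expected time. We write $\Rec$ for the set of recurrent configurations. The net is \emph{stabilizable} from $\vec{x}$ if some strategy started in $\vec{x}$ almost surely avoids deadlocks and satisfies
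$$\lim_{n\to\infty}\ \sup_t\ \Prob(\norm{\vec{X}_t}>n)=0.$$

We also need a qualitative relation. An \emph{end component} is a non-empty, possibly infinite, set $C$ of moves such that any two sources or outcomes of moves of $C$ are joined by a path of moves of $C$. We write $\vec{x}\sim\vec{y}$ if $\vec{x}=\vec{y}$ or if both are sources in a common end component. For deterministic nets, $\mutual$ and $\sim$ both coincide with the usual mutual reachability relation.

\section{Internal Moves}
The relations $\reach$, $\mutual$ and $\sim$ also make sense when only the moves of some fixed set are allowed. In all cases $\reach$ is a preorder, and $\mutual$ and $\sim$ are equivalences. We let $\equiv$ stand for either of these two. A move is \emph{$\equiv$-internal} if all its outcomes are equivalent to its source.

\begin{lemma}\label{lem:internal}
The following hold for any set of allowed moves.
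\begin{itemize}
\item[(a)] If there is a path from $\vec{x}$ to $\vec{y}$ such that $\vec{u}\reach\vec{x}$ for every outcome $\vec{u}$ of every move of the path, then $\vec{x}\reach\vec{y}$.
\item[(b)] If $\vec{x}\mutual\vec{y}$, a strategy witnessing $\vec{x}\reach\vec{y}$ almost surely plays only $\mutual$-internal moves until it reaches $\vec{y}$.
\item[(c)] The $\equiv$-internal moves with source in a class $\vec{K}$ form an end component whose set of sources is $\vec{K}$, unless $\vec{K}$ is a singleton without internal moves. In particular ${\mutual}\subseteq{\sim}$.
\item[(d)] The recurrent configurations are the sources of the $\mutual$-internal moves.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Try to follow the path. At the first deviation, go back to $\vec{x}$ and start again. The attempts are independent and identically distributed, have finite expected duration, and succeed with positive probability.

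(b) Consider a finite sequence of moves played with positive probability before $\vec{y}$ is reached. Every outcome $\vec{u}$ of each of these moves occurs with positive probability, so $\vec{u}\reach\vec{y}\reach\vec{x}$. By (a), also $\vec{x}\reach\vec{u}$.

(c) Any two elements of $\vec{K}$ are joined by a path of internal moves, by (b) for $\mutual$ and by definition for $\sim$.

(d) A configuration $\vec{x}$ is recurrent if and only if all outcomes $\vec{u}$ of some move at $\vec{x}$ satisfy $\vec{u}\reach\vec{x}$. By (a), such a move is internal.
\end{proof}

When all moves are allowed, strategies and end components can be translated by vectors of $\setN^d$. Hence $\equiv$ is a congruence, internal moves stay internal under translation, and $\Rec$ is upward closed. A \emph{basis} of $\equiv$ is a finite set $\mathcal{B}$ of internal moves such that for every internal move $(\vec{x},a)$ there is $(\vec{g},a)\in\mathcal{B}$ with $\vec{g}\leq\vec{x}$. One exists by Dickson's lemma. By \cref{lem:internal}(c), the congruence $\equiv$ is generated by
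$$P(\mathcal{B})=\{(\vec{g},\vec{g}+\delta)\mid(\vec{g},a)\in\mathcal{B},\ \delta\in D_a\}.$$
Our main task is to compute a basis.

\section{Unfoldings}
Following~\cite{Ler22}, we store some counters in a finite control. An \emph{$I$-unfolding} is a pair $G=(Q,T)$, where $Q\subseteq\setN^I$ is finite and $T\subseteq Q\times A$ is a set of \emph{transitions} $(q,a)$ such that $q\geq\vec{g}_a|_I$ and $q+\delta|_I\in Q$ for all $\delta\in D_a$. The transition $(q,a)$ has one \emph{edge} from $q$ to $q+\delta|_I$, labeled $\delta$, for each $\delta\in D_a$. This makes $G$ a weighted graph. When we call $G$ strongly connected, we also require $T\neq\emptyset$.

The \emph{projection} of a move $(\vec{x},a)$ is $(\vec{x}|_I,a)$. The \emph{moves of $G$} are those with projection in $T$. A subscript $G$ on a relation means that only these moves are allowed. The \emph{depth} of $\vec{x}$, or of a move at $\vec{x}$, is $\min_{j\notin I}\vec{x}(j)$, with $\min\emptyset=\infty$.

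Two properties of $G$ matter. One concerns the average behavior and the other the worst case.

\subsection{Balanced unfoldings}
A \emph{potential} is a function $f(\vec{x})=\vec{w}\cdot\vec{x}+h(\vec{x}|_I)$ with $\vec{w}\in\setQ^d$ and $h\in\setQ^Q$. For an edge $e$ from $q$ to $q'$ labeled $\delta$, let $\beta(e)=(\delta,\vec{1}_{q'}-\vec{1}_q)\in\setQ^d\times\setQ^Q$, where $\vec{1}_q$ is the unit vector of $q$. For a transition $t=(q,a)$, let $\beta(t)$ be the $\mu_a$-average of $\beta$ over its edges. The \emph{variation} of $f$ along $e$ is $(\vec{w},h)\cdot\beta(e)$, and its \emph{drift} at $t$ is $(\vec{w},h)\cdot\beta(t)$.

A strongly connected unfolding is \emph{balanced} if every potential with non-negative drift at all transitions has variation zero along all edges. Linear programming decides this in polynomial time, and returns a violating potential if there is one.

\begin{lemma}\label{lem:martingale}
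If $f$ has non-negative drift at all transitions of $G$ and $\vec{x}\reach_G\vec{y}$, then $f(\vec{x})\leq f(\vec{y})$.
\end{lemma}
\begin{proof}
The process $f(\vec{X}_t)$ is a submartingale with bounded increments, and the hitting time of $\vec{y}$ is integrable. Apply optional stopping.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $G$ be balanced and let $\gamma$ be the displacement of a cycle. There is $\varphi:T\to\setQ_{\geq1}$ with $\sum_t\varphi(t)\beta(t)=(-\gamma,\vec{0})$, of bit size polynomial in that of $(G,\gamma)$. Moreover, $G$ is structurally reversible.
\end{lemma}
\begin{proof}
By Farkas' lemma, the cone generated by the $\beta(t)$ is the linear span of the $\beta(e)$. This span contains $(-\gamma,\vec{0})-\sum_t\beta(t)$. So $\varphi$ exists, and a basic solution has polynomial size. For $\gamma=\vec{0}$, the numbers $\varphi(q,a)\mu_a(\delta)$ form a positive rational circulation of displacement $\vec{0}$. After scaling, Euler's theorem turns it into a cycle through all edges.
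\end{proof}

\subsection{Safe unfoldings}
A \emph{scheme} of $G$ is a strongly connected weighted graph in which every cycle has displacement $\geq\vec{0}$, with a labeling of its nodes by transitions of $G$. We require that a node labeled $(q,a)$ has exactly one outgoing arc for each $\delta\in D_a$. This arc has weight $\delta$ and leads to a node whose label has the form $(q+\delta|_I,a')$. The unfolding is \emph{safe} if each of its transitions occurs in a scheme.

\begin{lemma}\label{lem:scheme}
Whether a transition $t$ occurs in a scheme of $G$ is decidable in moderate time. If it does, it occurs in a scheme of moderate size. The projection of any move of an end component of $G$ occurs in a scheme.
\end{lemma}
\begin{proof}
We use the standard replacement of chance by an opponent~\cite{CJH03}. In state $q$, Player~1 requests an edge $e$ of a transition at $q$, and loses if there is none. Player~2 answers with an edge $e'$ of the same transition, and the play follows $e'$. The round is accepting if $e'\neq e$ or if the transition is $t$. The game starts in the state of $t$.

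Suppose that $t$ is the projection of a move $(\vec{x},a)$ of an end component. With credit $\vec{x}$, Player~1 tracks a configuration of this component. She plays $a$ at $\vec{x}$, and elsewhere requests the first step of a shortest path to $\vec{x}$. This strategy wins. If $t$ labels a node of a scheme, the same strategy on nodes wins, since displacements of paths in a scheme are bounded from below.

Conversely, take a winning strategy with moderate memory (\cref{lem:game}). Consider the graph of reachable pairs of a memory state and a state of $G$, with one arc for each answer of Player~2, and choose a bottom strongly connected component. Its cycles are non-negative, because Player~2 can repeat them. It contains $t$, because Player~2 can grant all requests. So it is a scheme of moderate size in which $t$ occurs.
\end{proof}

\section{Witnesses of Mutual Reachability}
The following lemma shows that these properties are sufficient at large depth.

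\begin{lemma}\label{lem:deep}
Let $G$ be a strongly connected safe unfolding.
\begin{itemize}
\item[(a)] If $G$ is structurally reversible, all its moves of depth at least $B$ are $\sim_G$-internal, for a moderate bound $B$.
\item[(b)] If $G$ is balanced, all its moves of depth at least $B$ are $\mutual_G$-internal, for an elementary bound $B$.
\end{itemize}
\end{lemma}
\begin{proof}
See \cref{part:deep}.
\end{proof}

\begin{corollary}\label{cor:deep}
Given any unfolding $G$, one can compute the set $T^*$ of projections of $\equiv_G$-internal moves, and a number $B^*$ such that all moves of depth at least $B^*$ with projection in $T^*$ are $\equiv_G$-internal. The running time and $B^*$ are moderate for $\sim$ and elementary for $\mutual$.
\end{corollary}
\begin{proof}
For $\mutual$, we claim that $T^*$ is the union of the transition sets of the strongly connected, safe and balanced sub-unfoldings. These can be enumerated. One inclusion and the bound come from \cref{lem:deep}(b). For the other, project the internal moves of a $\mutual_G$-class $\vec{K}$ to a sub-unfolding $G'$. It is strongly connected and safe by \cref{lem:internal}(c) and \cref{lem:scheme}. By \cref{lem:internal}(b), we have $\vec{x}\reach_{G'}\vec{y}$ for all $\vec{x},\vec{y}\in\vec{K}$. So a potential with non-negative drifts in $G'$ is constant on $\vec{K}$ by \cref{lem:martingale}. Hence $G'$ is balanced.

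For $\sim$, we delete transitions as long as possible, in the manner of~\cite{KS88}. A transition is deleted if it occurs in no scheme of the current unfolding. It is also deleted if one of its edges is not in the support of any non-negative circulation of displacement $\vec{0}$ within a single strongly connected component. This second test is a linear program. Projections of end components are never deleted, by \cref{lem:scheme} and because each step in an end component lies on a cycle of configurations. The remaining transitions split into strongly connected safe unfoldings, which are structurally reversible by Euler's theorem. We conclude with \cref{lem:deep}(a).
\end{proof}

The next theorem removes the assumption on depth. Let $\vec{K}$ be a $\sim$-class with at least two elements, and let $I$ be its set of bounded coordinates. Let $G_{\vec{K}}$ be the $I$-unfolding with states $\vec{K}|_I$ whose transitions are the projections of the $\sim$-internal moves with source in $\vec{K}$.

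\begin{theorem}\label{thm:witness}
The class $\vec{K}$ is a $\mutual$-class if and only if $G_{\vec{K}}$ is balanced.
\end{theorem}
\begin{proof}
Necessity follows from \cref{lem:martingale}, as in the previous proof. Assume that $G_{\vec{K}}$ is balanced. It is safe by \cref{lem:scheme} and structurally reversible by \cref{lem:flow}. Let $\Lambda$ be its group of cycle displacements. The monoid $\Lambda_+=\Lambda\cap\setN^d$ is generated by its finitely many minimal non-zero elements. For each generator and each state, fix a cycle on that state with that displacement. By \cref{lem:class}, some $\vec{x}^*\in\vec{K}$ is so deep that these cycles can be run from it at depth at least the bound of \cref{lem:deep}(b). Thus $\vec{x}^*\mutual\vec{x}^*+\vec{z}$ for the generators $\vec{z}$, and by translation for all $\vec{z}\in\Lambda_+$.

If $\vec{y}\leq\vec{y}'$ are in $\vec{K}$, they agree on $I$ by \cref{lem:class}, and a path of $\sim$-internal moves between them projects to a cycle. So every element of $\vec{K}$ has the form $\vec{y}+\vec{z}$ with $\vec{y}$ minimal in $\vec{K}$ and $\vec{z}\in\Lambda_+$. For each minimal $\vec{y}$, fix a path of $\sim$-internal moves to $\vec{x}^*$. The outcomes of the moves of these finitely many paths have the form $\vec{y}'+\vec{z}'$, with $\vec{y}'$ minimal and $\vec{z}'$ in a finite set $F\subseteq\Lambda_+$.

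From $\vec{y}+\vec{z}$, try the path of $\vec{y}$ translated by $\vec{z}$. A deviation leads to some $\vec{y}'+\vec{z}+\vec{z}'$, where we start again with $\vec{y}'$. Attempts have bounded length and succeed with probability bounded from below. So in finite expected time we reach $\vec{x}^*+\vec{z}+\vec{z}_1+\cdots+\vec{z}_n$, where $\vec{z}_i\in F$ and $\Ex[n]<\infty$. Each $\vec{z}_i$ can be removed in bounded expected time, and finally so can $\vec{z}$. Hence $\vec{x}\reach\vec{x}^*$ for all $\vec{x}\in\vec{K}$, and $\vec{x}^*\reach\vec{x}$ follows from \cref{lem:internal}(a).
\end{proof}

\section{Compiling in Presburger}
\begin{theorem}\label{thm:basis}
Given a net of size $N$, one can compute a basis of $\sim$ of moderate norm in moderate time. One can compute a basis of $\mutual$ in time $\tow_{O(d)}(N)$.
\end{theorem}
\begin{proof}
By induction on $|I|$ we compute finite sets $\mathcal{B}_I$ of $\equiv$-internal moves such that
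\begin{equation}\label{eq:inv}
\text{for every internal move $(\vec{x},a)$ there is $(\vec{g},a)\in\mathcal{B}_I$ with $\vec{g}|_I\leq\vec{x}|_I$.}
\end{equation}
For $I=\{1,\ldots,d\}$ this is a basis.

Let $\mathcal{B}=\bigcup_{i\in I}\mathcal{B}_{I\setminus\{i\}}$, which is empty if $I$ is, and let $B\geq N$ bound the norms of its sources. Call a move $(\vec{x},a)$ \emph{high} if $\vec{x}(i)\geq B$ for some $i\in I$, and \emph{low} otherwise. For a high internal move, the element of $\mathcal{B}_{I\setminus\{i\}}$ given by induction also satisfies $\vec{g}(i)\leq B\leq\vec{x}(i)$. So $\mathcal{B}$ satisfies \eqref{eq:inv} for high moves.

Let $\approx$ be the congruence generated by $P(\mathcal{B})$. It is contained in $\equiv$. Take $P'$ from \cref{lem:shortcut}, and for each $(\vec{u},\vec{v})\in P'$ add to the net a \emph{shortcut}: a deterministic action with guard $\vec{u}$ and displacement $\vec{v}-\vec{u}$. This does not change $\equiv$, since each use of a shortcut can be replaced by a translate of one of finitely many strategies, or end components, that witness $\vec{u}\equiv\vec{v}$. Let $\rho=d(B+N)$ and $\vec{X}=\{\vec{x}\mid\norm{\vec{x}|_I}_1\leq\rho\}$. Let $G$ be the $I$-unfolding of the extended net with states $\vec{X}|_I$ and all possible transitions. Then ${\equiv_G}\subseteq{\equiv}$, and all low moves of the original net are moves of $G$. Let $\vec{b}$ be equal to $0$ on $I$ and to $B$ elsewhere.

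\medskip
\emph{Claim. If $(\vec{x},a)$ is a low internal move of the original net, then $(\vec{x}+\vec{b},a)$ is $\equiv_G$-internal.}
\medskip

Let $\vec{K}$ be the class of $\vec{x}$, and let $C$ be the set of its internal moves in the original net, translated by $\vec{b}$. A high move of $C$ lies above an element of $\mathcal{B}$ on all coordinates, so its outcomes are $\approx$-congruent to its source. Consider a path of $C$ between two elements of $\vec{X}$. Each maximal block of high steps starts and ends in $\vec{X}$, and its ends are $\approx$-congruent. By \cref{lem:shortcut}, it can be replaced by a sequence of shortcut moves of $G$, and this multiplies its length by at most a constant.

For $\mutual$, let $\vec{y}$ be an outcome of $(\vec{x},a)$. By \cref{lem:internal}(b), some strategy leads from $\vec{y}+\vec{b}$ to $\vec{x}+\vec{b}$ in finite expected time using only moves of $C$. We simulate it in $G$. Low moves are really played. The outcomes of high moves are drawn privately, and at the end of each block we catch up by shortcuts. The expected time stays finite, so $\vec{y}+\vec{b}\reach_G\vec{x}+\vec{b}$. The claim follows from \cref{lem:internal}(a).

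For $\sim$, let $\vec{K}'$ be the set of elements of $\vec{X}$ that are $\approx$-congruent to an element of $(\vec{K}+\vec{b})\cap\vec{X}$. Take the low moves of $C$ and the shortcut moves of $G$ with source in $\vec{K}'$. Their outcomes are in $\vec{K}'$, and by the replacement above they connect $\vec{K}'$ strongly. So they form an end component of $G$ that contains $(\vec{x}+\vec{b},a)$. This proves the claim.

\medskip

Apply \cref{cor:deep} to $G$, taking $B^*\geq B$. For each $(q,a)\in T^*$ with $a$ in the original net, add to $\mathcal{B}$ the move $(\vec{g},a)$, where $\vec{g}$ equals $q$ on $I$ and $B^*$ elsewhere. These moves are internal, and by the claim the resulting set $\mathcal{B}_I$ satisfies \eqref{eq:inv}. Its norm and the time spent are moderate in $B$ for $\sim$, and elementary in $B$ for $\mutual$. The induction has $d+1$ levels, which gives the bounds.
\end{proof}

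Applying \cref{lem:cong}(a) to $P(\mathcal{B})$ for a basis $\mathcal{B}$ of $\mutual$ gives the compilation theorem.

\begin{theorem}\label{thm:compile}
Given a net of size $N$ with $d$ counters, one can compute in time $\tow_{O(d)}(N)$ a quantifier-free Presburger formula that defines $\mutual$, as well as the minimal elements of $\Rec$.
\end{theorem}

The matching lower bound comes from the sequence defined by
$$N_1=1,\qquad N_{j+1}=2^{N_j+1}N_j^2+N_j.$$
It starts with $1,5,1605$ and satisfies $N_k\geq\tow_{k-1}(1)$.

\begin{lemma}\label{lem:gadget}
For every $k\geq1$ one can build, in time polynomial in $k$, a net $A_k$ with $4k+2$ control states and further counters $u_1,\bar u_1,\ldots,u_k,\bar u_k,z$. Its guards and displacements have norm at most $1$, its probabilities are $\frac13$, $\frac23$ or $1$, and it preserves the \emph{capacities} $u_j+\bar u_j$. For $\vec{n}\in\setN^k$, let $\vec{c}_{\vec{n}}$ be the configuration in the initial control state with $u_j=\vec{n}(j)$ and $\bar u_j=z=0$. There is a set $S_k\subseteq\setN^k$ with lexicographically least element $(N_1,\ldots,N_k)$ such that:
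\begin{itemize}
\item[(a)] If $\vec{n}\in S_k$, then $\vec{c}_{\vec{n}}$ is recurrent.
\item[(b)] If $\vec{n}\notin S_k$, then no configuration reachable from $\vec{c}_{\vec{n}}$ along a path is recurrent.
\end{itemize}
Moreover, every move at $\vec{c}_{\vec{n}}$ changes the control state.
\end{lemma}
\begin{proof}
See \cref{part:gadget}.
\end{proof}

\begin{theorem}\label{thm:tower}
The net $A_k$ has $6k+3$ counters, and every Presburger formula that defines its relation $\mutual$ has length at least $\tow_{k-O(1)}(1)$.
\end{theorem}
\begin{proof}
Suppose that the formula has length $s$. By \cref{lem:gadget} and \cref{lem:internal}(d), we have $\vec{n}\in S_k$ if and only if $\vec{c}_{\vec{n}}\mutual\vec{y}$ for some $\vec{y}\neq\vec{c}_{\vec{n}}$. So $N_k$ is the only solution of a formula of length polynomial in $s+k$. Quantifier elimination is elementary~\cite{Opp78}, and therefore $N_k\leq\tow_{O(1)}(s+k)$.
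\end{proof}

\section{Deciding Mutual Reachability}
A formula must be correct for configurations of all sizes. For two given configurations it is enough to explore their class, and this is much cheaper.

\begin{theorem}\label{thm:decide}
Given a net and configurations $\vec{x},\vec{y}$, one can decide $\vec{x}\mutual\vec{y}$ in moderate time. This problem is 2\textsc{ExpTime}-complete, and it is decidable in pseudo-polynomial time for fixed $d$.
\end{theorem}
\begin{proof}
Assume $\vec{x}\neq\vec{y}$, and repeat the following steps on the current net.
\begin{enumerate}
\item Compute a basis $\mathcal{B}$ of $\sim$. Reject if $\vec{x}\not\sim\vec{y}$.
\item Compute the $I$-unfolding $G_{\vec{K}}$ of the $\sim$-class $\vec{K}$ of $\vec{x}$. Accept if it is balanced.
\item Otherwise take a violating potential $f$. Keep the transitions $(q,a)$ such that $f$ has variation zero along all their edges. Replace the net by the net that has, for each kept $(q,a)$, a copy of $a$ whose guard is raised to $q$ on $I$.
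\end{enumerate}
In step~2, \cref{lem:class} gives $I$ and $\vec{K}|_I$. Since $\vec{K}+\vec{u}\subseteq\vec{K}$, a pair $(q,a)$ is a transition if and only if $\vec{g}|_I\leq q$ for some $(\vec{g},a)\in\mathcal{B}$. So each iteration takes time moderate in the size of the current instance.

The answers in steps 1 and 2 are correct by \cref{lem:internal}(c) and \cref{thm:witness}. Step~3 preserves the answer. Indeed, it creates no new move. Conversely, let $\vec{K}'\subseteq\vec{K}$ be the $\mutual$-class of $\vec{x}$. Its $\mutual$-internal moves are moves of $G_{\vec{K}}$. By \cref{lem:internal}(b) and \cref{lem:martingale}, $f$ is constant on $\vec{K}'$. So these moves survive, and they suffice to witness mutual reachability in $\vec{K}'$.

As $\vec{K}|_I$ is an antichain, the copy made for $(q,a)$ is enabled at a configuration with $I$-part in $\vec{K}|_I$ only if that part is $q$. Hence runs of the new net from $\vec{x}$ keep their $I$-part in $\vec{K}|_I$, and the next set of bounded coordinates contains $I$. If it equals $I$, the next step~3 only deletes actions, and it deletes at least one. So the instance grows at most $d+1$ times, each time by a moderate bound. The total time is moderate, hence doubly exponential in the length of the binary input.

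\medskip

For hardness we reduce from energy games with a given credit $\vec{c}$ and no B\"uchi condition, which are 2\textsc{ExpTime}-hard~\cite{CS14,JLS15}. The control states are the vertices, the edges, and a state \emph{reset}. At a vertex of Player~1 the controller chooses an outgoing edge. At a vertex of Player~2 a single action chooses one uniformly. At an edge of weight $\vec{w}$, a single action requires $\max(-\vec{w},\vec{0})$, adds $\vec{w}$, and goes to the target vertex or to \emph{reset} with probability $\frac12$ each. In \emph{reset}, the controller can decrement any counter, or add $\vec{c}$ and go to the initial vertex.

Let $\vec{x}$ be the initial vertex with counters $\vec{c}$, and let $\vec{y}$ be \emph{reset} with counters $\vec{0}$. Then $\vec{y}\reach\vec{x}$. If Player~1 wins, the controller follows her strategy until \emph{reset} and then empties the counters, so $\vec{x}\reach\vec{y}$. Conversely, a strategy witnessing $\vec{x}\reach\vec{y}$ almost surely avoids deadlocks before the first reset. Always picking one of its choices of positive probability wins the game.
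\end{proof}

\begin{remark}
The one-way relation $\reach$ is undecidable, by the classical simulation of zero tests with branching~\cite{LMSS92}. Simulate a deterministic two-counter machine whose halting state is a deadlock. Each instruction leads with probability $\frac13$ to a state where both counters can be emptied. A claim that a counter is zero also leads, with probability $\frac13$, to a state where only the other counter can be emptied. From these states the controller can enter a final state without moves. The final state with zero counters is reachable in finite expected time exactly when the machine does not halt.
\end{remark}

\section{Stabilizability}
We first show that integrable return times can be improved.

\begin{lemma}\label{lem:tails}
Every recurrent configuration has a return strategy whose duration has an exponential tail.
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ be a basis of $\mutual$. A \emph{task} consists in going from $\vec{g}+\delta$ to $\vec{g}$, up to translation, for a pair in $P(\mathcal{B})$. Every step along an internal move can be undone by a task, so it suffices to perform tasks with exponential tails. For each of the finitely many tasks, fix a strategy with integrable duration $\theta$. Choose $n$ such that $(n+1)\Prob(\theta>n)\leq\frac12$ for all of them.

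To perform a task, run its strategy for at most $n$ steps. These steps use internal moves by \cref{lem:internal}(b). If the task is not finished, undo them in reverse order by $n$ recursive calls, and then call the task again. The number of calls is dominated by the total size of a Galton--Watson tree with at most $n+1$ children per node and mean $\frac12$. This size has an exponential tail.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following are equivalent for a configuration $\vec{x}$.
\begin{itemize}
\item[(i)] The net is stabilizable from $\vec{x}$.
\item[(ii)] Some strategy from $\vec{x}$ reaches $\Rec$ almost surely.
\item[(iii)] Some strategy from $\vec{x}$ reaches $\Rec$ in a time with an exponential tail.
\item[(iv)] Some strategy from $\vec{x}$ avoids deadlocks and satisfies $\sup_t\Ex[e^{\eta\norm{\vec{X}_t}}]<\infty$ for some $\eta>0$.
\end{itemize}
\end{theorem}
\begin{proof}
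Let $\theta$ be the hitting time of $\Rec$. Clearly (iv) implies (i).

(i)$\Rightarrow$(ii). Suppose that a stabilizing strategy has $\Prob(\theta=\infty)>0$. Let $\nu_n(\vec{y},a)$ be the average, over $t<n$, of the probability that $\theta>t$ and that the move $(\vec{y},a)$ is played at time $t$. A subsequence converges pointwise to a finite measure $\nu$ on moves with source outside $\Rec$. Since the counters are bounded in probability, its mass is at least $\Prob(\theta=\infty)$. For $\vec{y}\notin\Rec$ we have
$$\sum_a\nu(\vec{y},a)=\sum_{\vec{y}',a}\nu(\vec{y}',a)\,\mu_a(\vec{y}-\vec{y}'),$$
because both sums are finite and $\nu_n$ satisfies this equation up to $1/n$. Summing over $\vec{y}\notin\Rec$ shows that no mass flows into $\Rec$. So choosing $a$ at $\vec{y}$ with probability proportional to $\nu(\vec{y},a)$ defines a Markov chain with a non-zero finite invariant measure supported outside $\Rec$. The states in this support are positive recurrent, a contradiction.

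(ii)$\Rightarrow$(iii). The set $\vec{W}$ of configurations satisfying (ii) is upward closed. From each of its finitely many minimal elements, there is a path to $\Rec$ whose moves have all their outcomes in $\vec{W}$. Follow a translate of such a path, and start again at each deviation. Attempts have bounded length and succeed with probability bounded from below.

(iii)$\Rightarrow$(iv). At time $\theta$, choose a minimal $\vec{r}\in\Rec$ below $\vec{X}_\theta$, and repeat forever the translated return strategy of $\vec{r}$ given by \cref{lem:tails}. Let $\alpha_t$ be the time elapsed at time $t$ since the current excursion began, with $\alpha_t=0$ for $t<\theta$. For $s\geq1$, the probability that $\alpha_t=s$ is at most the largest probability that an excursion lasts more than $s$ steps. So $\alpha_t$ has an exponential tail, uniformly in $t$. Finally, $\norm{\vec{X}_t}\leq\norm{\vec{x}}+N(\theta+\alpha_t)$.
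\end{proof}

\begin{theorem}\label{thm:stab}
Stabilizability of probabilistic Petri nets is \textsc{Tower}-complete.
\end{theorem}
\begin{proof}
Compute the minimal elements of $\Rec$ by \cref{thm:compile}. Add two control states \emph{on} and \emph{off}, and run the original actions in \emph{on}. For each minimal $\vec{r}\in\Rec$, add an action with guard $\vec{r}$ that switches to \emph{off}. In \emph{off}, the controller can decrement any counter, or add $\vec{x}$ and switch to \emph{on}. Condition (iii) of \cref{thm:equiv} implies $(\mathit{on},\vec{x})\mutual(\mathit{off},\vec{0})$, and this in turn implies (ii). So \cref{thm:decide} gives the upper bound.

\medskip

Every problem in \textsc{Tower} reduces in elementary time to the following one: given $k$ in unary and a deterministic counter machine that halts within $N_k$ steps from zero counters, does the machine accept? We build a net that works in two phases.

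The first phase has deterministic actions only. The monotone function $n\mapsto2^{n+1}n^2+n$ is weakly computable by a Petri net, because exponentiation is, and weak computability is preserved by sums and products~\cite{LS14}. This means that completed runs output at most the correct value, and that some run outputs exactly this value. Chaining copies of this net, we weakly compute $N_j$ in $u_j$ for each $j<k$, and $N_k$ in a counter $\bar c$ for each counter $c$ of the machine.

The second phase simulates the machine and keeps each sum $c+\bar c$ constant. When the controller claims that $c=0$, the simulation continues with probability $\frac12$. Otherwise it enters, forever, the initial state of a copy of $A_k$ that uses $u_1,\ldots,u_{k-1}$, uses $\bar c$ as $u_k$, and has fresh counters $\bar u_j$ and $z$. The accepting state has an idle action and the rejecting state is a deadlock. Apart from the idle action and the copies of $A_k$, every action increments a clock counter that is never decremented. So recurrent configurations can be met only in the accepting state or in these copies.

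If the machine accepts, the controller computes the exact values and makes only true claims. Every run then reaches the accepting state or a copy of $\vec{c}_{(N_1,\ldots,N_k)}$, and these configurations are recurrent.

If the machine rejects, fix any strategy. A run that stays in the first phase misses $\Rec$. In the second phase, with positive probability the simulation continues until a deadlock or until the first false claim, and in the latter case it enters a copy of $A_k$. At that point $u_j\leq N_j$ for $j<k$ and $\bar c<N_k$. The capacities are lexicographically below $(N_1,\ldots,N_k)$, so the run misses $\Rec$ by \cref{lem:gadget}(b). We conclude with \cref{thm:equiv}.
\end{proof}

\part{Proof of \cref{lem:deep}}\label{part:deep}
Schemes allow the controller to undo any step safely, but they may leave surplus tokens behind. We treat these tokens as debts to be paid. For (a), one path that pays them is enough. For (b), paying debts creates new ones, and we show that a batch of $n$ debts can be paid while creating only $O(\sqrt n)$ new debts on average.

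\medskip

Let $G$ be a strongly connected safe $I$-unfolding. In both cases it is structurally reversible (\cref{lem:flow}), and we take $L$ from \cref{lem:paths}. Let $m\geq1$ bound the norms of guards and displacements. By \cref{lem:scheme}, there is a disjoint union $H$ of schemes, with a moderate number $h$ of nodes, in which every transition occurs.

A \emph{debt} is the displacement of a simple cycle of $H$, and $\Gamma$ is the set of debts. Debts are non-negative, vanish on $I$, have norm at most $mh$, and are displacements of cycles of $G$. The displacement of a cycle of $H$ of length $\ell$ is a sum of at most $\ell$ debts. Every path of $H$ has displacement at least $-m(h-1)$ on each coordinate.

\section{From schemes to end components}
For a node $v$ of $H$ and $j\notin I$, let
$$\kappa_v(j)=m-\min\{\Delta(\pi)(j)\mid\pi\text{ is a path of $H$ from $v$, possibly empty}\}.$$
Then $m\leq\kappa_v(j)\leq mh$, and $\kappa_v(j)+\delta(j)\geq\kappa_{v'}(j)$ for each arc from $v$ to $v'$ of weight $\delta$. We say that $v$ \emph{supports} $(\vec{x},a)$ if $v$ is labeled $(\vec{x}|_I,a)$ and $\vec{x}(j)\geq\kappa_v(j)$ for all $j\notin I$. A supported pair is a move of $G$, and it stays supported when debts are added to its source. Every move of $G$ of depth at least $mh$ is supported.

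Let $\vec{x}_0$ have its $I$-part in $Q$ and depth at least $mh+mL(1+mh)$. Let $C$ be the set of supported moves whose source is reachable from $\vec{x}_0$ by supported moves. Consider a step from $\vec{x}$ to $\vec{x}+\delta$ along a move supported by $v$. Complete the corresponding arc into a cycle of $H$ on $v$. This gives a path of supported moves from $\vec{x}+\delta$ to $\vec{x}$ plus a sum of debts. By undoing steps in reverse order in this way, we can go from any outcome of a move of $C$ to $\vec{x}_0$ plus a sum of debts.

By \cref{lem:paths}(b), each debt $\gamma$ is removed by a cycle on $\vec{x}_0|_I$ of displacement $-\gamma$ and length at most $L(1+mh)$. Run from above $\vec{x}_0$, this cycle stays at depth at least $mh$, so its moves are supported. Hence we can return to $\vec{x}_0$, and $C$ is an end component that contains all moves of $G$ at $\vec{x}_0$. This proves (a).

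\section{Following a path up to debts}\label{sec:follow}
Let $p$ be the least positive probability in the net, and let $\tau=hp^{-h}$. To \emph{follow} the edge labeled $\delta$ of a transition $t$, pick a node $v$ labeled $t$. Starting from $v$, play the action of the current node and move along the arc given by the outcome, until the arc of weight $\delta$ out of $v$ is taken. From any node of the scheme, this happens within $h$ steps with probability at least $p^h$. So the expected duration is at most $\tau$. The steps before the last one form a cycle of $H$, which we record as a multiset of debts.

To follow a path $\pi$ of $G$ of length $\ell$, follow its edges in order. If we start from a configuration $\vec{x}$ of depth at least $m(\ell+h)$, then:
\begin{itemize}
\item all actions played are enabled, whatever the outcomes;
\item we end in $\vec{x}+\Delta(\pi)$ plus a sum of new debts;
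\item the duration and the number of new debts have expectation at most $\tau\ell$;
\item with probability at least $p^\ell$ there is no new debt.
\end{itemize}

\section{Paying debts in batches}
From now on $G$ is balanced.

\begin{lemma}\label{lem:batch}
There are elementary numbers $n$ and $B_1$ with the following property. Let $\gamma\in\Gamma$, and let $\vec{x}$ have its $I$-part in $Q$ and depth at least $B_1$. Some strategy of $G$ leads from $\vec{x}$ to $\vec{x}-n\gamma$ plus a sum of new debts. The expected number of new debts is at most $n-1$, and the expected duration is bounded independently of $\vec{x}$.
\end{lemma}
\begin{proof}
Take $\varphi$ from \cref{lem:flow} and let $\Phi=\sum_t\varphi(t)$. In state $q$, play $a$ with probability proportional to $\varphi(q,a)$. This defines an irreducible Markov chain on $Q$. The equation for $\varphi$ says that $q\mapsto\sum_a\varphi(q,a)/\Phi$ is its stationary distribution, and that its mean displacement per step is $-\gamma/\Phi$. So the Poisson equation has a solution $\psi:Q\to\setQ^d$, for which
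$$\vec{M}_t=\vec{X}_t+\psi(\vec{X}_t|_I)+t\gamma/\Phi$$
is a martingale. By Cramer's rule we can take $\psi$ of elementary norm. The increments of $\vec{M}_t$ then have norm at most an elementary $c_0$, and their orthogonality gives $\Ex\norm{\vec{M}_t-\vec{M}_0}\leq c_0\sqrt{dt}$.

Run this chain for $s=\lceil n\Phi\rceil$ steps, and let $\vec{v}=\vec{x}-n\gamma-\vec{X}_s$ be the error. Then
$$\Ex\norm{\vec{v}}\leq c_0\sqrt{ds}+2\max_q\norm{\psi(q)}+\norm{\gamma}\leq c\sqrt n$$
for an elementary $c$ that does not depend on $n$ or $\gamma$. There is a path from $\vec{x}|_I$ to $\vec{X}_s|_I$ of displacement $-\vec{v}$, namely $n$ cycles of displacement $\gamma$ followed by the path just played. By \cref{lem:paths}(b), some path back has displacement $\vec{v}$ and length at most $L(1+\norm{\vec{v}})$. We follow it as in \cref{sec:follow}, and end in $\vec{x}-n\gamma$ plus new debts.

The expected number of these debts, and the expected duration of the correction, are at most $\tau L(1+c\sqrt n)$. This is at most $n-1$ for an elementary $n$. Finally, $\norm{\vec{v}}\leq ms+nmh$ for all outcomes. So all actions played are enabled as soon as $B_1\geq ms+m\bigl(L(1+ms+nmh)+h\bigr)$ for every $\gamma$.
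\end{proof}

\section{Proof of \cref{lem:deep}(b)}
Let $\ell=L(1+n|\Gamma|mh)$ and $B=B_1+m(\ell+h+1)$. These numbers are elementary. Let $(\vec{x}_0,a)$ be a move of $G$ of depth at least $B$, and let $\delta\in D_a$. By \cref{lem:internal}(a), it suffices to prove $\vec{x}_0+\delta\reach_G\vec{x}_0$.

We first follow a path of displacement $-\delta$ and length at most $\ell$. This leads to $\vec{x}_0$ plus a multiset of debts of finite expected size. We then proceed in rounds. Each round starts in $\vec{x}_0$ plus the sum of $Y$ recorded debts, hence at depth at least $B$.
\begin{itemize}
\item If $Y\geq n|\Gamma|$, some debt occurs $n$ times, and we pay these copies by \cref{lem:batch}. The new number $Y'$ of debts satisfies $\Ex[Y']\leq Y-1$.
\item If $0<Y<n|\Gamma|$, we follow a cycle of length at most $\ell$ whose displacement cancels all recorded debts. Then $\Ex[Y']\leq\tau\ell$ and $\Prob(Y'=0)\geq p^\ell$.
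\item If $Y=0$, we are in $\vec{x}_0$ and we stop.
\end{itemize}
Let $V(0)=0$, and $V(Y)=Y+\tau\ell p^{-\ell}$ for $Y>0$. In both kinds of rounds, $\Ex[V(Y')]\leq V(Y)-1$ conditionally on the past. So the expected number of rounds is at most the expectation of the initial value of $V$, which is finite. The conditional expected duration of a round is bounded. Hence $\vec{x}_0$ is reached in finite expected time, and \cref{lem:deep} follows.

\part{Proof of \cref{lem:gadget}}\label{part:gadget}
The net $A_k$ operates $k$ batteries. A battery of capacity $n$ costs slightly less than $\frac1{3n}$ per round, by a margin that is exponentially small in $n$, and the budget is $\frac13$ per round. Choosing the capacities greedily then produces a variant of Sylvester's sequence that grows like a tower.

\section{The net}
Battery $j$ has charge $u_j$ and free space $\bar u_j$. To \emph{discharge} it is to move one token from $u_j$ to $\bar u_j$, and to \emph{charge} it is to move one back. The counter $z$ counts unpaid refills. The control states are $s_1,\ldots,s_{k+1}$, $\mathit{pay}$, and $\mathit{use}_j$, $\mathit{rest}_j$, $\mathit{refill}_j$ for $1\leq j\leq k$. The initial state is $s_1$. The actions are as follows.
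\begin{itemize}
\item In $s_j$ with $j\leq k$: go to $\mathit{use}_j$ with probability $\frac23$ and to $\mathit{rest}_j$ with probability $\frac13$.
\item In $\mathit{use}_j$: discharge and go to $s_{j+1}$, or increment $z$ and go to $\mathit{refill}_j$.
\item In $\mathit{refill}_j$: charge and stay, or go to $s_{j+1}$.
\item In $\mathit{rest}_j$: go to $s_{j+1}$, with or without charging once.
\item In $s_{k+1}$: go to $\mathit{pay}$ with probability $\frac13$ and to $s_1$ with probability $\frac23$.
\item In $\mathit{pay}$: go to $s_1$, with or without decrementing $z$.
\end{itemize}
A \emph{round} is the part of a run between two visits to $s_1$. There are no deadlocks, and for fixed capacities rounds have bounded length.

Let $F(i)=i-1+2^{-i}$. This function is strictly increasing on $\setN$, and it satisfies $F(-1)=F(0)=0$ and
\begin{equation}\label{eq:F}
\tfrac23F(i+1)+\tfrac13F(i-1)-F(i)=\tfrac13\qquad(i\geq0).
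\end{equation}
We define
$$\sigma(\vec{n})=\sum_{j=1}^k\frac1{F(\vec{n}(j)+1)}=\sum_{j=1}^k\frac1{\vec{n}(j)+2^{-\vec{n}(j)-1}},\qquad S_k=\{\vec{n}\in\setN^k\mid\sigma(\vec{n})<1\}.$$

\section{Recurrent configurations}
Fix the capacities $\vec{n}$. Let $f_j(i)=F(i)/F(\vec{n}(j)+1)$, and consider the function
$$f=z+\sum_{j=1}^kf_j(\bar u_j).$$
It is non-negative, and it changes by a bounded amount in each round.

Suppose that $\bar u_j=i$ in state $s_j$. Going through $\mathit{use}_j$ increases $f$ by at least $f_j(i+1)-f_j(i)>0$. This is clear for a discharge, and a refill increases $f$ by at least $1-f_j(i)$, where $1\geq f_j(i+1)$. Going through $\mathit{rest}_j$ changes $f$ by at least $f_j(i-1)-f_j(i)$. Going through $\mathit{pay}$ changes it by at least $-1$. By \eqref{eq:F}, under any strategy the expected change of $f$ in a round is at least
\begin{equation}\label{eq:drift}
\tfrac13\bigl(\sigma(\vec{n})-1\bigr).
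\end{equation}

\medskip

Assume $\sigma(\vec{n})<1$. The \emph{greedy} strategy refills only empty batteries and refills them completely. It charges in $\mathit{rest}_j$ and decrements in $\mathit{pay}$ whenever it can. In a round that starts with $z\geq1$, all the bounds above are equalities, so the drift is the negative number \eqref{eq:drift}. By Foster's criterion, the expected return time to the finite set of configurations in state $s_1$ with $z=0$ is finite. From each of them, $\vec{c}_{\vec{n}}$ is reached with positive probability, by rounds in which all batteries rest. So $\vec{c}_{\vec{n}}$ is recurrent, which proves (a).

\medskip

Assume $\sigma(\vec{n})\geq1$, and suppose that a configuration reachable from $\vec{c}_{\vec{n}}$ is recurrent. The internal moves of its $\mutual$-class form an end component, so the class contains configurations in state $s_1$. Sampled at the visits to $s_1$, the function $f$ is a submartingale with bounded increments under every strategy. By optional stopping, it takes the same value at all these configurations. Now play internal moves for one round, and consider the outcomes that enter every $\mathit{use}_j$ and skip $\mathit{pay}$. This round stays in the class and strictly increases $f$. This contradiction proves (b).

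\section{The least element of $S_k$}
For $\varepsilon=2^{-N_j-1}$ we have
$$\frac1{N_j}-\frac1{N_j+\varepsilon}=\frac1{N_j^2/\varepsilon+N_j}=\frac1{N_{j+1}}.$$
As $N_1=1$, summing gives $\sum_{j<i}1/F(N_j+1)=1-1/N_i$ for all $i\geq1$. With $i=k+1$, this shows $(N_1,\ldots,N_k)\in S_k$. If $\vec{n}$ agrees with this vector before coordinate $i$ and $\vec{n}(i)<N_i$, then $F(\vec{n}(i)+1)\leq F(N_i)<N_i$, and so $\sigma(\vec{n})>1$. Hence $(N_1,\ldots,N_k)$ is the lexicographically least element of $S_k$, and \cref{lem:gadget} follows.

\part{Conclusion}\label{part:conclusion}
We have shown that mutual reachability in finite expected time is effectively Presburger definable for probabilistic Petri nets. Deciding it is 2\textsc{ExpTime}-complete, its formulas need a tower of height linear in the dimension, and stabilizability is \textsc{Tower}-complete.

Finite expectation is essential to our proofs, through \cref{lem:martingale}. Mutual almost-sure reachability, with no condition on time, is also a congruence and hence Presburger definable. We do not know whether it is decidable. An algorithm would have to separate null recurrence from transience, and this depends on more than the drifts.

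\end{document}
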